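\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Ter}{Terminology}
\newtheorem*{Not}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Q}[thm]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\projtens}{\mathbin{\hat\otimes}}
\newcommand{\injtens}{\mathbin{\check\otimes}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Neuwirth's theorem\\ on $1$-unconditional matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0pt
\maketitle

\begin{abstract}
\noindent
Neuwirth proved that a set of elementary matrices is $1$-unconditional in
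the Schatten class $S^p$ exactly when its bipartite graph has no cycle or,
if $p$ is an even integer, no cycle of length at most $p$. We give a short
proof for all $0<p\le\infty$, for real and complex signs, and for scalar and
operator coefficients. It rests on two facts. If $p$ is an even integer,
$\|x\|_p^p$ is a polynomial of degree $p$. For every other finite $p$, the
function $|t|^p$ is not smooth at $0$.
\end{abstract}

\section{Introduction}

This note is concerned with a question raised and settled by Neuwirth
\cite{ne06}.
\begin{Q}
  For which sets $I$ of matrix positions is the $S^p$ norm of a matrix
  supported by $I$ unaffected by every change of signs of its coefficients?
\end{Q}
Regard $I\subseteq R\times C$ as the set of edges of a bipartite graph that
links the rows $R$ to the columns $C$. The answer is given by Theorems~1.4
and~1.5 of \cite{ne06}. We state them with their operator-valued versions,
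which come from Theorems~8.1 and~9.1 of that article.

\begin{thm}[Neuwirth]\label{A}
  Let $0<p\le\infty$, with $p$ not an even integer. For
  $I\subseteq R\times C$, these four conditions are equivalent.
  \begin{itemize}
  \item[$(a)$] $I$ is complex completely $1$-unconditional in $S^p$.
  \item[$(b)$] $I$ is complex $1$-unconditional in $S^p$.
  \item[$(c)$] $I$ is real $1$-unconditional in $S^p$.
  \item[$(d)$] $I$ has no cycle.
  \end{itemize}
  When they hold, $I$ is a set of $V$-interpolation with constant $1$: each
  $\varphi\in\ell^\infty_I$ is interpolated by a tensor
  $w\in\ell^\infty_C\projtens\ell^\infty_R$ of norm $\|\varphi\|_\infty$.
\end{thm}

\begin{thm}[Neuwirth]\label{B}
  Let $p$ be a positive even integer. Then each of $(a)$, $(b)$, $(c)$ is
  equivalent to
  \begin{itemize}
  \item[$(d')$] $I$ has no cycle of length at most $p$.
  \end{itemize}
\end{thm}

The only earlier proof known to us is the original one. For even $p$, it
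expands $\|x\|_p^p$ over closed walks, determines which pairs of
multi-indices arise from such walks, decomposes the walks into cycles, and
computes Fourier coefficients on the group of signs
\cite[\S\S\,6, 9]{ne06}. For the other finite exponents, it transfers a Schur
multiplier on a cycle to a Fourier multiplier and applies the Plotkin--Rudin
equimeasurability theorem \cite[Prop.~2.3, Prop.~7.1]{ne06}. Operator
coefficients are then reached through a factorization theorem of Paulsen,
Power and Smith \cite[Prop.~2.1]{ne06}.\medskip

We need none of these tools. We keep two elementary ideas from \cite{ne06}:
signs on a forest factor into row signs and column signs, and a cycle is
diagonalized by roots of unity. Two observations do the remaining work.
\begin{itemize}
\item A polynomial of degree $p$ is determined by its values at the points
  with at most $p$ nonzero coordinates. Under $(d')$, any $p$ edges form a
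  forest. So sufficiency in Theorem~\ref{B} follows from the case of
  forests, and no walk has to be considered.
\item On a cycle, one change of sign turns a singular matrix into an
  invertible one. If $p$ is finite and not even, $\|\cdot\|_p^p$ is smooth
  along a suitable line at the second matrix but not at the first. This
  replaces the equimeasurability theorem.
\end{itemize}

Section~\ref{s2} treats forests and Section~\ref{s3} treats cycles.
Section~\ref{s4} deduces Theorems~\ref{A} and~\ref{B}. Section~\ref{s5} is a
supplement that recovers all the other equivalent conditions listed in
\cite[Th.~8.1, Th.~9.1]{ne06}. The references serve for attribution only: no
proof below depends on them. We do not discuss the other topics of
\cite{ne06}, such as approximation properties.

\begin{Ter}
  The sets $R$ and $C$ are finite or countable. Their disjoint union $V$ is
  the set of \textit{vertices}, and $(r,c)\in I$ is an \textit{edge} between
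  $r$ and $c$. A \textit{cycle} of length $2s$, where $s\ge2$, is a set of
  edges that takes the form
  \begin{equation}\label{cycle}
    \{(1,1),(2,2),\dots,(s,s)\}\cup\{(1,2),\dots,(s-1,s),(s,1)\}
  \end{equation}
  once its $s$ rows and its $s$ columns are suitably numbered. A
  \textit{forest} is a set of edges that contains no cycle.
\end{Ter}

\begin{Not}
  We write $\T$ for the unit circle, $\e_q=\e_{rc}$ for the elementary
  matrix at $q=(r,c)$, and $\varphi*x$ for the entrywise (Schur) product.
  For a compact operator $x$, $\|x\|_p$ is the $\ell^p$ (quasi-)norm of its
  sequence of singular values, and $x\in S^p$ means that it is
  finite.\medskip

  The set $I$ is \textit{complex} (resp.\ \textit{real})
  \textit{$1$-unconditional} in $S^p$ if
  \begin{equation}\label{unc}
    \Bigl\|\sum_{q\in F}\epsilon_qa_q\e_q\Bigr\|_p
    =\Bigl\|\sum_{q\in F}a_q\e_q\Bigr\|_p
  \end{equation}
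  for all finite $F\subseteq I$, all complex numbers $a_q$ and all
  $\epsilon_q\in\T$ (resp.\ $\epsilon_q\in\{-1,1\}$). It is
  \textit{completely} so if \eqref{unc} holds for block matrices with
  coefficients $a_q\in S^p(\ell^2)$. Taking for the $a_q$ multiples of a
  fixed rank one projection, we see that $(a)\imp(b)\imp(c)$ for every
  $p$.\medskip

  The projective and injective tensor products are denoted by $\projtens$
  and $\injtens$. The \textit{coefficient} of $\zeta\otimes\eta$ at $(r,c)$
  is $\zeta_c\eta_r$; this defines a linear form of norm $1$ on
  $\ell^\infty_C\projtens\ell^\infty_R$. A tensor \textit{interpolates}
  $\varphi\in\ell^\infty_I$ if its coefficient at each $q\in I$ is
  $\varphi_q$.
\end{Not}

\section{Signs on a forest}\label{s2}

\begin{prp}\label{forest}
  Let $I$ be a forest and let $\U$ be $\T$ or $\{-1,1\}$. For each
  $\epsilon\in\U^I$ there is $z\in\U^V$ such that $\epsilon_{rc}=z_rz_c$ on
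  $I$. Consequently, $I$ is complex completely $1$-unconditional in $S^p$
  for all $0<p\le\infty$.
\end{prp}

\begin{proof}
  Choose a root in each connected component and let $z=1$ there. Every other
  vertex has exactly one neighbour closer to the root, its parent, and every
  edge joins a vertex to its parent. The equations $\epsilon_{rc}=z_rz_c$
  therefore define $z$ by induction on the distance to the root. On a block
  matrix supported by $I$, Schur multiplication by $\epsilon$ is then
  multiplication on the left and on the right by diagonal unitaries, which
  preserves singular values.
\end{proof}

\begin{rem}
  This is the argument of \cite[Th.~8.1, $(d)\imp(e)$]{ne06}. It belongs to
  the classical theory of diagonal equivalence of matrices; see \cite{ss78}.
\end{rem}

\section{Signs on a cycle}\label{s3}

Fix $s\ge2$. For $t\in\R$, consider the two $s\times s$ matrices
$$
x_\pm(t)=t\,\mathrm{Id}+u_\pm,\qquad\text{where}\quad
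u_\pm=\e_{12}+\dots+\e_{s-1,s}\pm\e_{s1}.
$$
They are supported by the cycle \eqref{cycle} and differ only by the sign of
one coefficient.

\begin{prp}\label{cyc}
  Let $0<p\le\infty$ and $p\notin\{2,4,\dots,2s-2\}$. Then
  $\|x_+(t)\|_p\ne\|x_-(t)\|_p$ for some $t\in\R$, so that a set containing
  a cycle of length $2s$ is not real $1$-unconditional in $S^p$. If moreover
  $p$ is infinite or an even integer, then $\|x_+(1)\|_p>\|x_-(1)\|_p$.
\end{prp}

\begin{proof}
  The matrix $u_\pm$ is unitary. Its eigenvalues are the $s$ solutions of
  $\omega^s=\pm1$, with eigenvectors $(1,\omega,\dots,\omega^{s-1})$. Hence
  $x_\pm(t)$ is normal and its singular values are the numbers $|t+\omega|$
  with $\omega^s=\pm1$. Note that $\omega=1$ occurs for $x_+$ and does not
  occur for $x_-$.\medskip

  If $p=\infty$, this gives $\|x_+(1)\|_\infty=2>\|x_-(1)\|_\infty$.\medskip

  If $p$ is finite and not an even integer, look at
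  \begin{equation}\label{sum}
    \|x_\pm(t)\|_p^p=\sum_{\omega^s=\pm1}|t+\omega|^p
  \end{equation}
  near $t=-1$. The terms with $\omega\ne1$ do not vanish there and are thus
  $C^\infty$, whereas the term $|t+1|^p$ is not $C^\infty$. So one of the
  two functions is $C^\infty$ near $-1$ and the other is not, and they
  cannot coincide.\medskip

  If $p=2k$ with $k\ge s$ an integer, write
  $|1+\omega|^{2k}=\omega^{-k}(1+\omega)^{2k}$. The sum of $\omega^j$ over
  the solutions of $\omega^s=\pm1$ is $s(\pm1)^m$ if $j=ms$, and is $0$ if
  $s$ does not divide $j$. By the binomial formula,
  $$
  \|x_\pm(1)\|_p^p=s\sum_{|m|\le k/s}(\pm1)^m\binom{2k}{k+ms}.
  $$
  Since $k\ge s$, the index $m=1$ is present, and the sum is strictly larger
  for $+$ than for $-$.
\end{proof}

\begin{rem}
  The sums \eqref{sum} also appear in \cite[\S\,7]{ne06}, where they are
  handled by equimeasurability. For $t$ on the unit circle and $p<2s$, they
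  were studied by Stolarsky \cite{st75}. Examining the regularity of
  $t\mapsto\|a+tb\|_p^p$ is a familiar way of ruling out isometries; see
  \cite{chppr} for its use in Schatten classes.
\end{rem}

\section{$1$-unconditional matrices in $S^p$}\label{s4}

\begin{proof}[Proof of Theorem~\ref{A}]
  We have seen that $(a)\imp(b)\imp(c)$. Proposition~\ref{cyc} gives
  $(c)\imp(d)$ and Proposition~\ref{forest} gives $(d)\imp(a)$.\medskip

  Interpolation follows as in \cite{ne06}. Let $I$ be a forest and, by
  homogeneity, let $\|\varphi\|_\infty=1$. Each point of the closed unit
  disc is the midpoint of two points of $\T$, so Proposition~\ref{forest}
  provides $z,z'\in\T^V$ with $\varphi_{rc}=(z_rz_c+z'_rz'_c)/2$ on $I$.
  The tensor
  \begin{equation}\label{w}
    w=\tfrac12\bigl(z|_C\otimes z|_R+z'|_C\otimes z'|_R\bigr)
  \end{equation}
  interpolates $\varphi$, and $1=\|\varphi\|_\infty\le\|w\|\le1$.
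\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
  Again $(a)\imp(b)\imp(c)$, and Proposition~\ref{cyc} gives
  $(c)\imp(d')$.\medskip

  $(d')\imp(a)$. Fix a finite set $F\subseteq I$, operators
  $a_q\in S^p(\ell^2)$ and signs $\epsilon_q\in\T$. For $t\in\R^F$, put
  $$
  P(t)=\Bigl\|\sum_{q\in F}t_q\epsilon_qa_q\e_q\Bigr\|_p^p
      -\Bigl\|\sum_{q\in F}t_qa_q\e_q\Bigr\|_p^p.
  $$
  This is a polynomial of degree at most $p$, because
  $\|y\|_p^p=\tr(y^*y)^{p/2}$ and a product of $p$ operators of class $S^p$
  has a trace. Consider any monomial of degree at most $p$, and let
  $J\subseteq F$ index the variables that occur in it. As $J$ has at most
  $p$ edges, it is a forest by $(d')$. By Proposition~\ref{forest}, $P$
  becomes identically zero when the variables outside $J$ are set to $0$.
  This substitution does not alter the coefficient of our monomial, which is
  therefore $0$. Hence $P=0$, and $P(1,\dots,1)=0$ is \eqref{unc}.
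\end{proof}

\section{Further equivalent conditions}\label{s5}

Theorems~\ref{A} and~\ref{B} are now proved. In \cite{ne06} they come with
longer lists of equivalent conditions, which we derive here for completeness.
Several of the routine verifications are the same as there. The first list
keeps the lettering of \cite[Th.~8.1]{ne06}.

\begin{thm}
  Each condition below holds if and only if $I$ is a forest.
  \begin{itemize}
  \item[$(e)$] Every $\epsilon\in\T^I$ has the form $(z_rz_c)_{(r,c)\in I}$
    with $z\in\T^V$.
  \item[$(f)$] The same is true with $\{-1,1\}$ in place of $\T$.
  \item[$(g)$] For every $\varphi\in\ell^\infty_I$, the infimum of the norms
    of its interpolating tensors in $\ell^\infty_C\projtens\ell^\infty_R$ is
    $\|\varphi\|_\infty$.
  \item[$(h)$] The same is true for $\varphi\in c_0(I)$ and tensors in
    $c_0(C)\projtens c_0(R)$.
  \item[$(i)$] The norm of every tensor in $\ell^1_C\injtens\ell^1_R$
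    supported by $I$ is the sum of the moduli of its coefficients.
  \item[$(j)$] $\max_{z\in\T^V}\bigl|\sum a_{rc}z_rz_c\bigr|=\sum|a_{rc}|$
    for every finitely supported complex family $(a_q)_{q\in I}$.
  \item[$(k)$] For every $n\ge1$, any $n$ rows and $n$ columns carry at most
    $2n-1$ edges of $I$.
  \item[$(l)$] Every $\varphi\in\ell^\infty_I$ extends to a Schur multiplier
    of norm $\|\varphi\|_\infty$ on $S^\infty$.
  \end{itemize}
\end{thm}

\begin{proof}
  The maximum in $(j)$ is the injective norm of the tensor with coefficients
  $a_q$, and each tensor in $\ell^1_C\injtens\ell^1_R$ is the norm limit of
  its truncations to finite rectangles. Thus $(i)$ and $(j)$ are
  equivalent.\medskip

  Let $I$ be a forest. We already have $(e)$, $(f)$ and $(g)$. For $(j)$,
  use $(e)$ to choose $z$ with $a_{rc}z_rz_c=|a_{rc}|$. Condition $(k)$ is
  the usual bound on the number of edges of a forest on $2n$ vertices. The
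  coefficient matrix of the tensor \eqref{w} acts on $S^\infty$ as the mean
  of two isometries, which gives $(l)$. If $\varphi$ is supported by a
  finite rectangle, truncating the four factors in \eqref{w} to the sides of
  that rectangle gives $(h)$ for $\varphi$. The general case follows
  because, for each $\delta>0$, any $\varphi\in c_0(I)$ is a sum of finitely
  supported $\varphi_n$ with
  $\sum\|\varphi_n\|_\infty\le\|\varphi\|_\infty+\delta$.\medskip

  Now let $I$ contain a cycle $J$, numbered as in \eqref{cycle}. Then $(k)$
  fails for $n=s$. Let $\epsilon\in\{-1,1\}^J$ be $-1$ at $(s,1)$ only.
  Every Schur multiplier that agrees with $\epsilon$ on $J$ sends $x_-(1)$
  to $x_+(1)$, so its norm on $S^\infty$ is at least
  $2/\|x_-(1)\|_\infty>1$. This excludes $(e)$, $(f)$ and $(l)$. It also
  excludes $(g)$ and $(h)$, since the projective norm of a tensor dominates
  the multiplier norm of its coefficient matrix. Finally, $(j)$ applied to
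  $a=\epsilon$ would give $z\in\T^V$ and $\lambda\in\T$ with
  $\epsilon_{rc}z_rz_c=\lambda$ on $J$. Then $\epsilon$ would extend to the
  multiplier $(\lambda\bar z_r\bar z_c)$ of norm $1$, which is impossible.
\end{proof}

The second list consists of conditions $(c)$, $(e)$, $(f)$ and $(h)$ of
\cite[Th.~9.1]{ne06}.

\begin{thm}
  Let $p=2k$ be a positive even integer. Each condition below holds if and
  only if $I$ has no cycle of length at most $p$.
  \begin{itemize}
  \item[$(1)$] Every finite $F\subseteq I$ lies in the support of some
    $x\in S^p$ such that $\|\epsilon*x\|_p=\|x\|_p$ for all
    $\epsilon\in\T^{R\times C}$.
  \item[$(2)$] Every finite $F\subseteq I$ lies in the support of some real
    matrix $x\in S^p$ such that $\|\epsilon*x\|_p=\|x\|_p$ for all
    $\epsilon\in\{-1,1\}^{R\times C}$.
  \item[$(3)$] Every closed walk of length at most $p$ in $I$ crosses each
    edge equally often in the two directions.
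  \item[$(4)$] No two distinct paths of length at most $k$ in $I$ have the
    same ends.
  \end{itemize}
\end{thm}

\begin{proof}
  Suppose that $I$ has no cycle of length at most $p$. Theorem~\ref{B} gives
  $(1)$ and $(2)$ with $x=\sum_{q\in F}\e_q$. The walk in $(3)$, or the two
  paths in $(4)$, use at most $p$ edges and hence lie in a forest. In a
  forest, the removal of an edge separates its ends, which gives $(3)$, and
  a path is determined by its ends, which gives $(4)$.\medskip

  Suppose that $I$ contains a cycle $F$ of length $2s\le p$, numbered as in
  \eqref{cycle}. One turn around $F$ contradicts $(3)$, and the two halves
  of $F$ contradict $(4)$. Assume that $x$ is as in $(1)$ or $(2)$ for this
  $F$. After a change of signs and a dilation, we may suppose that
  $x_q\ge0$ everywhere and $x_q\ge1$ on $F$. Let $\epsilon$ be $-1$ at
  $(s,1)$ and $1$ elsewhere, and put
  $$
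  \Delta(y)=\|y\|_p^p-\|\epsilon*y\|_p^p.
  $$
  For real matrices $y$ on a given finite rectangle containing $F$, the
  polynomial $\tr(y^*y)^k$ in the variables $y_q$ has nonnegative
  coefficients. So has $\Delta$, which is twice its odd part with respect to
  $y_{s1}$. The truncation $y$ of $x$ to such a rectangle dominates $x_+(1)$
  entrywise, so that $\Delta(y)\ge\Delta(x_+(1))>0$ by
  Proposition~\ref{cyc}. These truncations converge to $x$ in $S^p$ and
  $\Delta$ is continuous. Hence $\Delta(x)>0$, a contradiction.
\end{proof}

\begin{rem}
  The positivity of the coefficients of $\tr(y^*y)^k$ is the well-known
  source of the majorant property of $S^{2k}$; see \cite{si81}. It is also
  used in \cite[\S\,9]{ne06}.
\end{rem}

Key words: Schatten class, $1$-unconditional basic sequence, Schur
multiplier, forest, girth.\medskip

2020 Mathematics Subject Classification: 47B10, 46B15, 46B04, 05C38.

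\end{document}
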